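\documentclass[aps,twocolumn,prl,floatfix]{revtex4}

\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\zb}{\bar\zeta}
\newcommand{\mc}{m_{\chi}}
\newcommand{\head}[1]{\vspace{0.15in}\noindent\textbf{\emph{#1}}}

\begin{document}

\title{The Flux from Black Hole Particle Accelerators: an Exact Law and a Universal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact high-energy asymptotics of the collision rate, and of the escaping photon
flux and spectrum, for a collisionless gas around a Kerr black hole. The result includes all
orbital inclinations and is uniform in the spin. We also prove that, for any spin and any cross
section, particles of mass $\mc$ falling from rest at infinity collide with center-of-mass energy
above $E\ge100\,\mc$ at no more than $4(\mc/E)^2$ times the Schwarzschild capture rate.
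Isotropic annihilation then sends photons to infinity at no more than $2200(\mc/E)^4$ times
that rate. Both powers are optimal.
\end{abstract}

\maketitle

\noindent\textbf{\emph{Introduction.}}
Particles dropped into a maximally spinning black hole can collide with arbitrarily large
center-of-mass (CM) energy $E_{\rm cm}$ \cite{BSW}, and it has been disputed ever since whether
this ``BSW effect'' sends a measurable signal to a distant observer. After the first flux
estimates \cite{Ban2,Williams}, McWilliams argued that redshift and capture hide the collisions
\cite{STM}. Answering Zaslavskii \cite{zas}, he rested his case on the flux from $r\le1.1M$,
which for one dark matter model on equatorial orbits he placed about 16 orders of magnitude
below the sensitivity of the \emph{Fermi} Large Area Telescope (LAT) \cite{Reply}.
However, Schnittman then showed that the photons can carry more than $12\mc$ \cite{Sch14}, where
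$\mc$ is the particle mass, well above the earlier limit \cite{Bejger}. His Monte Carlo
calculation with inclined orbits found a non-negligible near-horizon flux, and he pointed out
that a cross section with an energy threshold could enhance its importance \cite{Sch15}.

Analytic work has concentrated on individual collisions. Their largest energies
\cite{JS,LP,Gates}, their allowed latitudes \cite{HK}, and the photon escape cones \cite{OI} are
known, and Gates and Hadar have expressed the emission from one near-horizon collision in terms
of its cross section \cite{GH}. To our knowledge, neither a law nor a general bound has been
derived for how often such collisions occur. The related question for energy-extracting
encounters is listed as open in \cite{CWS}.

We provide both. The law, Eqs.~\eqref{eq:lawN} and \eqref{eq:lawPhi} below, gives the leading
high-energy behavior of the collision rate and the escaping flux, with exact coefficients.
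The bound applies to a halo of density $n$ and speed $v\to0$ at infinity, which a Schwarzschild
hole would capture at the rate $N_0=16\pi M^2n/v$. Let $N$ be the rate of collisions with
$E_{\rm cm}\ge E$ between particles that have fallen freely from this halo, and let $\mathcal L$
be the power that their massless products carry to infinity. For every spin, every cross
section, and every $E\ge100\,\mc$, we will show that
\beq
N\le4\Big(\frac{\mc}{E}\Big)^2N_0\,,\qquad
\mathcal L\le70\Big(\frac{\mc}{E}\Big)^2\mc N_0\,.
\label{eq:bound1}
\eeq
If each collision yields two photons, isotropically in the CM frame, the number reaching
infinity per unit time obeys
\beq
\Phi\le2200\Big(\frac{\mc}{E}\Big)^4N_0\,.
\label{eq:bound2}
\eeq

\head{Kerr geodesics near the horizon.}
We use geometrized units with $M=1$, treat all particles as test particles, and measure momenta
in units of $\mc$. For spin $0\le a\le1$, let $\kappa=\sqrt{1-a^2}$, $r_\pm=1\pm\kappa$, and,
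in Boyer-Lindquist coordinates, $x=r-r_+$, $\Delta=x(r-r_-)$, $\Sigma=r^2+a^2\cos^2\theta$.
A geodesic has mass $\mu$ (1 for dark matter, 0 for a photon), energy $\varepsilon$, angular
momentum $\ell$, and Carter constant $K$ \cite{Carter}. With
$q=(q_\theta,q_\phi)=(p_\theta,\ \ell/\sin\theta-a\varepsilon\sin\theta)$, we have
\begin{align}
w^2&\equiv K+\mu^2r^2=|q|^2+\mu^2\Sigma\,,\nonumber\\
P&\equiv(r^2+a^2)\varepsilon-a\ell=\Sigma\varepsilon-aq_\phi\sin\theta\,,\label{eq:geo}\\
\dot r^2&=P^2-\Delta w^2\,.\nonumber
\end{align}
The dot is $\Sigma$ times the affine derivative, and so refers to Mino time \cite{Mino}.
Here $K\ge0$ and $P>0$, and we ignore the measure-zero set of photons with $w=0$. Define
\beq
\zeta=\frac{P+\dot r}{r-r_-}\,,\qquad \zb=\frac{P-\dot r}{x}\,,\qquad W=\frac{P+\dot r}{x}\,.
\eeq
These are positive and linear in the momentum, $\zeta\le W$, and time reversal exchanges $W$ with
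$\zb$. Up to a factor $\sqrt\Sigma$, $(\zeta,\zb,q)$ are light-cone components in an orthonormal
frame. Hence $\zeta\zb=w^2$, and the scalar product and the invariant mass-shell measure are
\begin{align}
-2\Sigma\,p_1\!\cdot p_2&=\zb_1\zeta_2+\zeta_1\zb_2-2q_1\!\cdot q_2\,,\label{eq:dot}\\
d\omega=\frac{d\zeta\,d^2q}{\Sigma\zeta}&=\frac{d\zb\,d^2q}{\Sigma\zb}
=\frac{d\varepsilon\,d^2q}{|\dot r|}\,.\label{eq:measure}
\end{align}
From $\dot P=2\varepsilon r\dot r$ and $\ddot r=2\varepsilon rP-(r-1)w^2-\mu^2r\Delta$ we obtain
\begin{align}
2\dot W&=4\varepsilon rW-W^2-w^2-2\mu^2r(r-r_-)\,,\label{eq:W}\\
2\dot x&=xW-(r-r_-)w^2/W\,.\label{eq:x}
\end{align}
Neither equation is singular at the horizon or at $a=1$, and they supply the two facts about
geodesics that we need.

The first fact holds at every radius and spin. Call an orbit bound if $\varepsilon>0$ and it
stays in a compact range of $r>r_+$. Then
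\beq
\begin{aligned}
W&<4\varepsilon r\quad\text{if bound or arriving from infinity,}\\
\zb&<4\varepsilon r\quad\text{if bound or escaping to infinity.}
\end{aligned}
\label{eq:barrier}
\eeq
(A different comparison argument along geodesics is used in \cite{CWS}.) To prove this, set
$B=W-4\varepsilon r$, so that
\begin{align}
2\dot B={}&-WB-w^2\Big[1-\frac{4\varepsilon(r-r_-)}{W}\Big]\nonumber\\
&-2\mu^2r(r-r_-)-4\varepsilon xW\,.
\end{align}
Whenever $B\ge0$ the bracket is nonnegative, and $\dot B\le-2\varepsilon xW<0$. An incoming
particle starts with $B<0$, because $W\le rw^2/P$ and
$w^2/P\to\mu^2/\varepsilon\le\varepsilon$ at infinity, so $B$ can never reach zero. On a bound
orbit, $B\ge0$ would make $B$ grow without limit into the past, which is impossible. Time
reversal gives the second line of Eq.~\eqref{eq:barrier}.

The second fact is a sharp version of this near an extremal horizon. Consider a sequence of
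spins and initial data along which $\kappa\to0$ and $x\to0$, at any relative rate, while
$\varepsilon$, $w$, and $W$ converge, the last two to positive limits. Let
$z_\pm=2\varepsilon\pm\sqrt{4\varepsilon^2-w^2}$. If the limits satisfy
\beq
w<2\varepsilon\quad\text{and}\quad W<z_+\,,
\label{eq:crit}
\eeq
then all late members of the sequence were ingoing at some earlier time, and those with
$\varepsilon\ge\mu$ came from infinity. If instead $w>2\varepsilon$, or $w<2\varepsilon$ and
$W>z_+$, then late members are not bound and did not come from infinity. The same test with
$\zb$ in place of $W$ decides the future of the orbit.

For the proof, note that the limiting solution has $x\equiv0$ and
$2\dot W=-(W^2-4\varepsilon W+w^2)$. The true solutions converge to it on any fixed time interval
on which it is finite and positive. In the second case, $W$ exceeds $4|\varepsilon|+1$ a finite
time into the past, which violates Eq.~\eqref{eq:barrier}. In the first case, $W$ tends to
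$z_-<w$ in the past, so at some earlier time $W<w<2\varepsilon$. There $\dot x<0$ by
Eq.~\eqref{eq:x}, and $2P=xW+(r-r_-)w^2/W\ge2(r-1)w$. At any $r'>r$ we have
$\sqrt{\Delta(r')}\le r'-1$ and $w(r')\le w+\mu(r'-r)$, so for $\varepsilon\ge\mu$,
\begin{align}
(P-\sqrt\Delta\,w)\big|_{r'}&\ge(r'-r)\big[\varepsilon(r'+r)-w-\mu(r'-1)\big]\nonumber\\
&\ge(r'-r)\big[\varepsilon(r+1)-w\big]>0\,.
\end{align}
There is therefore no turning point between $r$ and infinity, as claimed.

\head{Collision rate and escaping flux.}
Let the gas have particle current $\int f\,p^\alpha d\omega$, where $f(\varepsilon,\ell,K)$ is
bounded, is continuous in $(\ell,K)$, and vanishes unless $0<\varepsilon\le\varepsilon_0$.
It occupies the orbits that come from infinity and the bound orbits with $\varepsilon<1$, so a
density spike \cite{FRW} is allowed. Our argument works at fixed particle energies, and thus
also covers the cold halo, $f=F\delta(\varepsilon-1)$ with $F=n/4\pi v$. For now we neglect
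depletion by collisions.

Let $\gamma$ be the relative Lorentz factor of a pair, $s=(E_{\rm cm}/\mc)^2=2\gamma+2$, and
$\sigma(\gamma)$ the cross section for isotropic annihilation into two photons. We count each
escaping photon with a continuous weight $\psi(E_\infty,k_T)$, where $E_\infty$ is its energy at
infinity and $k_T$ is its momentum transverse to the collision axis in the CM frame. The choice
$\psi=1$ gives the total flux, and other choices give the spectrum.

The answer is an integral over pairs of particles on the extremal horizon, where
$\Sigma=1+\cos^2\theta$ and $\beta\equiv2\sin\theta/\Sigma$. Particle 1 ranges over the orbits
from infinity that cross this horizon, and has $P_1=2\varepsilon_1-\ell_1>0$. Particle 2 is
critical, with $\ell_2=2\varepsilon_2$, $q_2=(p,2\varepsilon_2/\beta)$, and
$w_2<2\varepsilon_2$, which forces $\beta>1$. For $\lambda\ge0$, define
\beq
d\mathcal M_\lambda=2\pi\,d\theta\;f_1\,d\varepsilon_1d^2q_1\;f_2\,d\varepsilon_2\,dp\,d\zeta
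\label{eq:M}
\eeq
on the range
\beq
\zeta_0<\zeta<z_+-2\Sigma\lambda/P_1\,.
\label{eq:range}
\eeq
Here $z_\pm$ refer to particle 2, and $\zeta_0=0$ for $\varepsilon_2\ge1$, whereas $\zeta_0=z_-$
for $\varepsilon_2<1$. Finally, let $\mathcal C$ be the convex hull, in a plane with coordinates
$\nu=(\nu_\theta,\nu_\phi)$, of the origin and the disk with center $(0,\beta)$ and radius
$\sqrt{\beta^2-1}$. We claim that as $\gamma\to\infty$,
\begin{align}
\frac{dN}{d\ln\gamma}&=\sigma\Big[\int d\mathcal M_{\kappa\gamma}+o(1)\Big]\,,\label{eq:lawN}\\
\frac{d\Phi}{d\ln\gamma}&=\frac{\sigma}{\gamma}\Big[\int d\mathcal M_{\kappa\gamma}
\frac{\zeta^2}{\pi\Sigma}\int_{\mathcal C}\psi\,d^2\nu+o(1)\Big]\,,\label{eq:lawPhi}
\end{align}
uniformly for $0\le a\le1$, where $\psi$ is evaluated at
\beq
E_\infty=\tfrac12\beta\zeta\nu_\phi\,\mc\,,\qquad k_T=|\zeta\nu-q_2|/\sqrt\Sigma\,.
\label{eq:args}
\eeq

To derive these laws, we start from the invariant rate
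$\frac12f_1f_2\sigma\sqrt{\gamma^2-1}\,d\omega_1d\omega_2$ per unit four-volume. Multiplying by
$\Sigma\sin\theta\,dr\,d\theta\,d\phi$ gives the rate per unit time at infinity, with time
dilation already included. We remove the factor $\frac12$ by labeling each pair so that
$\zb_1\zeta_2\ge\zeta_1\zb_2$, and we write
\beq
\zeta=\zeta_2\,,\qquad X=x\zb_1=P_1-\dot r_1\,,\qquad Y=\zb_1\zeta_2\,.
\eeq
Then $Y\ge w_1w_2$, $x=X\zeta/Y$, and
\begin{align}
2\Sigma\gamma&=Y+w_1^2w_2^2/Y-2q_1\!\cdot q_2\,,\label{eq:gamma}\\
W_2&=(r-r_-)Y/X=\zeta+2\kappa Y/X\,.\label{eq:W2}
\end{align}
Trading $r$ for $Y$ and using Eq.~\eqref{eq:measure}, we find exactly
\beq
dN=\frac{2\pi f_1f_2\sigma\sqrt{\gamma^2-1}}{\Sigma Y^2}
\sin\theta\,d\theta\,dX\,d^2q_1\,d\zeta\,d^2q_2\,dY.
\label{eq:exact}
\eeq

We first show that every variable except $Y$ is bounded. Equation~\eqref{eq:geo} gives
$\Sigma\varepsilon\ge P-w\ge P(1-\Delta^{-1/2})$. For $r\ge4$, the local energy therefore
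satisfies
\beq
\frac{P}{\sqrt{\Sigma\Delta}}\le\frac{\varepsilon\sqrt\Sigma}{\sqrt\Delta-1}<3\varepsilon\,,
\label{eq:far}
\eeq
and $s<36\varepsilon_0^2$, so we may assume $r<4$. A particle from infinity has crossed $r=4$,
where Eq.~\eqref{eq:far} bounds $P$ and $w$, and both are smaller inside. On a bound orbit they
are bounded by Eq.~\eqref{eq:barrier}, since $2P=x(W+\zb)$ and $r^2\le w^2\le W\zb$; this also
shows that $\varepsilon>1/4$. Thus $X$, $q_1$, $q_2$, and $\zeta\le W_2$ are bounded by constants
that depend only on $\varepsilon_0$.

Equations~\eqref{eq:gamma} and \eqref{eq:W2} now give $Y=2\Sigma\gamma+O(1)$ and
$x+2\kappa=O(1/\gamma)$. When $\kappa\gamma$ is large, there are no collisions and
$\mathcal M_{\kappa\gamma}=0$. To prove uniformity in $a$, it therefore suffices to treat
sequences with $\gamma\to\infty$ and $\kappa\gamma\to\lambda<\infty$, since the integrals in
Eqs.~\eqref{eq:lawN} and \eqref{eq:lawPhi} are continuous in $\lambda$.

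The energies of the pair are given by
\beq
\begin{aligned}
\Sigma\varepsilon_1&=\frac X2+\frac{(r-r_-)\zeta w_1^2}{2Y}+aq_{1\phi}\sin\theta\,,\\
\Sigma\varepsilon_2&=\frac{(r-r_-)\zeta}{2}+\frac{Xw_2^2}{2Y}+aq_{2\phi}\sin\theta\,.
\end{aligned}
\label{eq:energies}
\eeq
The second line keeps $\sin\theta$ bounded away from zero, and shows that $P_2\to0$, so that
particle 2 becomes critical. With the other variables fixed, the map
$(\ln Y,q_{1\phi},q_{2\phi})\mapsto(\ln\gamma,\varepsilon_1,\varepsilon_2)$ has Jacobian matrix
${\rm diag}(1,\sin\theta/\Sigma,\sin\theta/\Sigma)+O(1/\gamma)$, and is invertible for large
$\gamma$. In the limit, $X=2P_1$, so $dX=2\sin\theta\,|dq_{1\phi}|$ at fixed $\varepsilon_1$.
Equation~\eqref{eq:exact} then becomes $\sigma\,d\ln\gamma$ times the measure \eqref{eq:M}.

It remains to decide which orbits are occupied. Particle 1 has $\dot r_1\to-X/2$ and
$\zb_1\to\infty$, so it is ingoing and cannot be bound. It is present exactly when
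$\varepsilon_1\ge1$ and $P^2-\Delta w^2>0$ at all larger radii. This condition passes to the limit
$a=1$ unless the minimum of that function is zero, which happens for at most one $K$ at each
$(\varepsilon_1,\ell_1)$.

Particle 2 has $W_2\to\zeta+2\Sigma\lambda/P_1$ and $\zb_2=w_2^2/\zeta$. For $\varepsilon_2\ge1$,
the test \eqref{eq:crit} gives Eq.~\eqref{eq:range} directly. For $\varepsilon_2<1$, a bound orbit
must pass the test in both time directions, which adds the condition $\zb_2<z_+$, or
$\zeta>z_-$. Conversely, an orbit that passes both tests has a pericenter and cannot reach
infinity, so it is bound. The borderline cases have measure zero. The integrand is bounded on a
bounded domain, and dominated convergence proves Eq.~\eqref{eq:lawN}.

We turn to the photons. Label the direction of a photon $k$ by $\nu=q_k/\zeta_k$, so that
$\zb_k=\zeta_k|\nu|^2$, and let $p_T=p_1+p_2$ have components $(\zeta_T,\zb_T,q_T)$.
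By Eq.~\eqref{eq:dot},
\beq
-2\Sigma\,k\cdot p_T=\frac{\zeta_k}{\zeta_T}\big(\Sigma s+|\zeta_T\nu-q_T|^2\big)\,.
\label{eq:kp}
\eeq
A two-photon final state has $-2k\cdot p_T=s$, and the CM solid angle is
$d\Omega=2\delta(k\cdot p_T+s/2)\,d\omega$. Therefore
\beq
\zeta_k=\frac{\Sigma s\,\zeta_T}{\Sigma s+|\zeta_T\nu-q_T|^2}\,,\qquad
d\Omega=\frac{4\zeta_k^2}{\Sigma s}\,d^2\nu\,.
\label{eq:solid}
\eeq
Escape depends only on $\nu$, so we may rescale the photon to $\zeta_k=1$. It then has
$w=|\nu|$ and
\beq
\Sigma\varepsilon=\tfrac12(r-r_-)+\tfrac12x|\nu|^2+a\nu_\phi\sin\theta\,.
\label{eq:phen}
\eeq
If it escapes, Eq.~\eqref{eq:barrier} and $\Sigma\ge r$ imply
\beq
(1-2x)|\nu|^2<4|\nu|+2(r-r_-)\,,
\label{eq:nu}
\eeq
which confines $\nu$ to a bounded set.

In the limit, $2\varepsilon=\beta\nu_\phi$, and the escape test reads $|\nu|<\beta\nu_\phi$ and
$|\nu|^2<z_+$, with $z_\pm$ now those of the photon. The second condition is equivalent to
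$z_-<1$. It holds if $\beta\nu_\phi\le1$ or if $1-2\beta\nu_\phi+|\nu|^2<0$. The last inequality
describes the disk in the definition of $\mathcal C$, which touches the edges of the wedge
$|\nu|<\beta\nu_\phi$ at $\nu_\phi=1/\beta$. The escape region is thus $\mathcal C$.

Since $\zeta_T=\zeta(1+w_1^2/Y)$, Eq.~\eqref{eq:solid} gives $\zeta_k\to\zeta$. This yields
$E_\infty$ in Eq.~\eqref{eq:args}, and shows that the number of photons per collision,
$d\Omega/2\pi$, is asymptotic to $\zeta^2d^2\nu/\pi\Sigma\gamma$. Equation~\eqref{eq:kp} with
$p_2$ in place of $p_T$ gives $-2k\cdot p_2\to1+|\zeta\nu-q_2|^2/\Sigma$. In the CM frame, the
same quantity is $\frac s2(1-\sqrt{1-4/s}\cos\vartheta)$, where $\vartheta$ is the angle between
the photon and particle 2. Hence $\vartheta=O(s^{-1/2})$, and this expression tends to
$1+k_T^2$, which gives $k_T$ in Eq.~\eqref{eq:args}. Dominated convergence now proves
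Eq.~\eqref{eq:lawPhi}.

\head{The cold halo.}
For particles at rest at infinity, the integrals simplify. Particle 2 has
$z_+=2+\sqrt{Q^2-p^2}$ with $Q^2=2-4\cot^2\theta$, and $Q^2>0$ is the belt of latitudes below
$35.26^\circ$ found in \cite{HK}. Particle 1 is captured if
$K<(P_1/x+2+x)^2-(1+x)^2$ for all $x>0$. Minimizing over $x$ gives
\beq
K<b^2+2b^3\,,\quad\text{where}\quad P_1=(b^2-1)(b-1)\,,\ b>1\,.
\label{eq:capture}
\eeq
Let $A(\theta)$ be the area of this region in the $q_1$ plane. With $\cos\alpha=1/\beta$, the
escape region has area $|\mathcal C|=\tan\alpha+(\alpha+\pi/2)\tan^2\alpha$. Integrating over
$\zeta$ and $p$ for $a=1$ and $\psi=1$, we find
\begin{align}
\frac{dN}{d\ln\gamma}&\sim2\pi\sigma F^2\int_{Q^2>0}d\theta\,A\Big(4Q+\frac\pi2Q^2\Big)\,,\\
\frac{d\Phi}{d\ln\gamma}&\sim\frac{2\sigma F^2}{3\gamma}\int_{Q^2>0}d\theta\,
\frac{A|\mathcal C|}{\Sigma}\nonumber\\
&\qquad\times\Big(16Q+6\pi Q^2+8Q^3+\frac{3\pi}{8}Q^4\Big)\,.
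\end{align}
A constant cross section thus produces equally many collisions in each decade of energy, while
the flux per decade falls as $\sigma/E_{\rm cm}^2$.

A spin below unity only shortens the range \eqref{eq:range}, so the extremal hole is
asymptotically the brightest. Since $K\ge(\ell_1-1)^2=(1-P_1)^2$, Eq.~\eqref{eq:capture} requires
$b<1+\sqrt2$, or $P_1<4+2\sqrt2$. We also have $z_+\le2+\sqrt2$, $\Sigma\ge1$, $\beta\le2$, and
$\nu_\phi\le2+\sqrt3$, and all of these limits are approached together on the equator. The
limiting photon spectrum therefore ends at
\beq
E_\infty=(2+\sqrt2)(2+\sqrt3)\Big(1-\frac{\kappa\gamma}{6+4\sqrt2}\Big)\mc\,.
\label{eq:end}
\eeq
At $\kappa\gamma=0$ this is Schnittman's $12.74\,\mc$ \cite{Sch14}. It vanishes at
$E_{\rm cm}\approx4.06(1-a)^{-1/4}\mc$, the maximum found by Jacobson and Sotiriou \cite{JS}.
Equation~\eqref{eq:end} joins these two known values, and both serve as checks of our law.

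Two further points follow. First, for $a=1$ the spectrum tends to a fixed shape as
$E_{\rm cm}\to\infty$, so the escaping photons become rare but are not redshifted away, contrary
to \cite{STM}. Second, $k_T$ stays bounded, in line with the single-collision analysis of
\cite{GH}. A distant observer therefore sees only scattering angles of order $\mc/E_{\rm cm}$,
and the momentum transfer being probed remains of order $\mc$. Anisotropic emission can be
included through the dependence of $\psi$ on $k_T$.

\head{A bound for arbitrary cross sections.}
One might hope to overcome the suppression with a large $\sigma$. However, each collision ends
the free fall of one nearly critical particle, and the halo supplies few of these. We now use
this observation to prove Eqs.~\eqref{eq:bound1} and \eqref{eq:bound2}, without neglecting
depletion.

For $\varepsilon=1$, the quantity $J^2=p_\theta^2+\ell^2/\sin^2\theta=K+2a\ell-a^2$ is conserved.
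By Eq.~\eqref{eq:measure}, particles enter a large sphere at the rate
$F\,d\ell\,dp_\theta\,d\theta\,d\phi$. The region $J\le J_0$ has area $2\pi(J_0-|\ell|)$ in the
$(\theta,p_\theta)$ plane, so such orbits are supplied at the rate
\beq
4\pi^2F\,(J_0-|\ell|)\,d\ell\,.
\label{eq:supply}
\eeq
A Schwarzschild hole captures $J<4$, which gives $N_0=64\pi^2F$.

Consider a collision with $s\ge s_0=(E/\mc)^2\ge10^4$. By Eq.~\eqref{eq:far}, it occurs at $r<4$.
Since $J\ge|\ell|$, we have $|\ell-a|\le\sqrt K$ and $P\le r^2+a\sqrt K$. Passage through $r=4$
then requires $(16+a\sqrt K)^2\ge(8+a^2)(16+K)$, so $\sqrt K\le2+\sqrt{18}$ and $K<39$ for both
particles. Hence $w^2<40r^2$ and $X\le2P_1<14.5r^2$. From
\beq
\Sigma s\le\zeta_T\zb_T=Y+w_1^2+w_2^2+w_1^2w_2^2/Y
\eeq
and $Y\ge w_1w_2$, we obtain $Y\ge r^2(s-120)\ge0.988\,r^2s$. Therefore
\beq
\xi\equiv X/Y<15/s_0\le0.0015\,.
\eeq
Equations~\eqref{eq:barrier} and \eqref{eq:W2} give $r-r_-=\xi W_2<4r\xi$. As $r_-\le1$, it
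follows that $r<1.0061$, $x+2\kappa<0.0061$, and $a^2>0.99999$.

The distance of particle 2 from criticality is measured by $H=P_2(r_+)=2r_+-a\ell_2$. Since
$2P_2=\xi w_2^2+xW_2$ at the collision,
\beq
H=\tfrac12\xi w_2^2+x\big(\tfrac12W_2-r-r_+\big)\,.
\eeq
Using $W_2<4r$, the last term is below $x^2<0.03\,\xi$. Using $W_2\ge x/\xi$ and minimizing over
$x$, it is at least $-\xi(r+r_+)^2/2\ge-2r^2\xi$. With $w_2\ge r$, we conclude that
\beq
-1.52\,\xi<H<\big(\tfrac12w_2^2+0.03\big)\xi\,.
\label{eq:H}
\eeq
In particular, $H<0.031$. Particle 2 has also crossed $r=2$, where $\Delta=a^2$ and $P\le3+H$, so
its Carter constant is below $5.2$. Then $w_2^2<6.22$, and Eq.~\eqref{eq:H} improves to
$H<3.14\,\xi$.

Thus $\ell_2$ lies in a fixed interval of length less than $70/s_0$, with
$1.995<\ell_2<2.009$, and $J_2<2.87$. By Eq.~\eqref{eq:supply},
\beq
N\le4\pi^2F\times0.88\times70/s_0<4N_0/s_0\,,
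\eeq
which is the first part of Eq.~\eqref{eq:bound1}.

In the same collision, $\zeta_T=\zeta(1+w_1^2/Y)<4.05$, and Eq.~\eqref{eq:nu} gives
$|\nu|<4.06$ for every escaping massless product. By Eq.~\eqref{eq:phen}, such a product has
energy below $4.12\,\zeta_k\mc$. The $\zeta_k$ of all products are nonnegative and sum to
$\zeta_T$, so the massless ones carry less than $17\mc$ to infinity, whatever the final state.
This proves the bound on $\mathcal L$. For isotropic two-photon emission,
Eq.~\eqref{eq:solid} limits the mean number that escape to $2(4.05\times4.06)^2/s<541/s_0$,
which proves Eq.~\eqref{eq:bound2}.

The powers of $E$ in the bounds on $N$ and $\Phi$ cannot be improved. Take $a=1$, and let
$\sigma=1/F\Gamma$ for $\Gamma<\gamma<2\Gamma$ and zero otherwise, with $\Gamma$ large. In any
steady state, annihilation multiplies $f$ by $e^{-\tau}$, where $\tau$ is at most the optical
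depth through the undepleted halo. That depth accumulates only in a layer $x=O(1/\Gamma)$, at
the rate $\Sigma\int f\sigma\sqrt{\gamma^2-1}\,d\omega$ per unit Mino time. This rate is $O(1)$,
because the partner has bounded $q$, its $\ln\zeta$ is confined to two intervals of bounded
length by Eq.~\eqref{eq:gamma}, and $\partial\varepsilon/\partial q_\phi$ is bounded away from
zero by Eq.~\eqref{eq:energies}.

Now restrict $\mathcal M_0$ to a compact subset of its open domain, of positive measure. There,
particle 1 has spent a time $O(1/\Gamma)$ in the layer. Particle 2 collides at $x$ of order
$1/\Gamma$, and by Eq.~\eqref{eq:x} its $x$ grows exponentially into the past once $W$ is near
$z_-$, so it has spent a time $O(1)$. Both survive with probability bounded away from zero. The
derivation of Eqs.~\eqref{eq:lawN} and \eqref{eq:lawPhi} then gives $N\ge cF/\Gamma$ and
$\Phi\ge cF/\Gamma^2$ for some $c>0$, as required.

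\head{Conclusions.}
To put the bounds in observational terms, take $\mc=100$ GeV and a hole of
$4\times10^6M_\odot$ at $D=10$ kpc. Suppose, generously, that $\mc N_0$ is large enough to supply
the entire mass of the hole in $10^{10}$ years. Then
$N_0/4\pi D^2\approx1.2\times10^{-2}\,{\rm cm^{-2}\,s^{-1}}$, while the LAT sensitivity used in
\cite{Reply} is $2\times10^{-10}\,{\rm cm^{-2}\,s^{-1}}$. Averaged over viewing direction, the
flux from isotropic two-photon annihilation above $700\,\mc$ lies below this sensitivity for every
spin and cross section. For an arbitrary angular distribution of the two photons, the same is
true above $3\times10^4\mc$. At the Planck energy, the shortfall exceeds 25 orders of magnitude.

The scope of these statements should be kept in mind. The explicit bounds count collisions
between particles still on their original orbits from a cold halo, so they do not cover a bound
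spike or multiple scattering \cite{GP}. The asymptotic law does include the spike, but we have
not estimated how quickly its error term vanishes. Neither result limits the emission at
$E_{\rm cm}$ of a few $\mc$ studied in \cite{Sch15}. Within this scope, the conclusion of
\cite{Reply} holds at high energies for any particle model, and its cause is the scarcity of
critical particles together with the narrowness of the escape cone.

\end{document}
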